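\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=31mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{scholium}[proposition]{Scholium}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\BTOP}{\mathrm{BTOP}}
\newcommand{\BO}{\mathrm{BO}}

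\begin{document}

\title{Smoothing 3-manifolds in 5-manifolds with a single obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57N35, 57N70, 57R10}
\keywords{Smoothing submanifolds, Casson--Sullivan invariant, Lashof's knot}

\begin{abstract}
We give a short proof of the theorem of Daher and Powell that a locally flat embedding of a compact 3-manifold in a smooth 5-manifold can be made smooth by an arbitrarily small homotopy. The proof takes place in a tubular neighbourhood. It uses one obstruction, which is cancelled by tying at most one copy of Lashof's knot into each component.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, connected, smooth 5-manifold $N$ with a metric $d$, and a compact 3-manifold $Y$ with components $Y_1,\dots,Y_m$. We give $Y$ its smooth structure, which is unique up to isotopy. Neither manifold is assumed to be orientable or closed. This article gives a new proof of the main theorem of \cite{DP}.

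\begin{thmx}[Daher--Powell]\label{thm:main}
Suppose that a proper topological embedding $f\colon Y\to N$ is locally flat, and is smooth near $\partial Y$. For every $\eps>0$ there is a homotopy $f_t$ rel.\ $\partial Y$ from $f_0=f$ to a smooth embedding $f_1$, such that $d(f_t(y),f(y))<\eps$ for all $y$ and $t$.
\end{thmx}

We call such a homotopy an \emph{$\eps$-homotopy}. As usual, an embedding is \emph{proper} if the preimage of $\partial N$ is exactly $\partial Y$, and smooth embeddings are understood to meet $\partial N$ transversely. One cannot ask for an isotopy, because Lashof \cite{Las} found a nonsmoothable knot $S^3\to S^5$. Our proof shows that tying in this one knot is the only change needed apart from isotopy.

\subsection{Concordance of surfaces}

We recall the main application given in \cite{DP}.

\begin{corollary}
If two closed smooth surfaces in a closed, connected, smooth 4-manifold $X$ are joined by a locally flat concordance in $X\times[0,1]$, then they are joined by a smooth one.
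\end{corollary}

To deduce this, add product collars to the concordance. Since homeomorphisms of surfaces are isotopic to diffeomorphisms, the concordance then has a parametrisation that is smooth near the boundary, and Theorem~\ref{thm:main} applies.

\subsection{Comparison with earlier work}

The proof in \cite{DP} has two stages. The first studies the Kirby--Siebenmann obstruction of the exterior of $f(Y)$, shows that it is dual to a sum of meridians, and cancels it by connected sums with Lashof's knot. This makes the embedding smooth in some smooth structure on $N$. The second stage compares that structure with the given one. It concentrates their difference along a surface, and repairs the embedding where it meets this surface, using the ambient surgery arguments of Kervaire \cite{Ker} and Sunukjian \cite{Sun}.

The idea of cancelling a mod 2 obstruction with Lashof's knot is due to Daher and Powell. We apply it to a different obstruction, which lives on a tubular neighbourhood instead of on the exterior. Once this obstruction is cancelled, the embedding can be smoothed in the \emph{given} structure on~$N$. The second stage therefore disappears, together with all the ambient surgery. The first stage shrinks to one use of a composition formula, and needs no homology computations for the exterior and no manifolds with corners.

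The obstruction itself is classical, and we make no claim to it or to Step~1 below.
\begin{enumerate}
\item Scharlemann \cite[\S1]{Scha} records the obstruction in $H^3(Y;\Z/2)$ to isotoping a locally flat codimension two embedding to a PL one. For 3-manifolds, he goes on to trade non-PL embeddings for PL embeddings of homology equivalent manifolds.
\item Schultz \cite{Schu} smooths submanifolds of dimension at least five by applying smoothing theory to a vector bundle neighbourhood. There one may absorb the obstruction by changing the smooth structure on the submanifold, which is not possible in dimension three.
\item The class we use is the Casson--Sullivan invariant of an open embedding. See Galvin \cite{Gal} for its history, and for its composition formula in the setting of 4-manifolds.
\end{enumerate}

We quote three results, all of which are also inputs to \cite{DP}: Kirby--Siebenmann's classification of smooth structures, the existence of normal bundles in codimension two, and the existence of one nonsmoothable 3-knot. We also use the generalised Schoenflies theorem. No result of \cite{DP} is used.

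\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Extend $f$ to an open embedding $F\colon U\to N$, where $U$ is a neighbourhood of the zero section in a smooth plane bundle over $Y$. Then $U$ has two smooth structures, its own and the one pulled back from $N$. Their difference gives a class
\[\delta(F)\in H^3(Y,\partial Y;\Z/2)\cong(\Z/2)^m.\]

\medskip
\noindent\textbf{Step 1:} \textit{If $\delta(F)=0$, then a small isotopy makes $f$ smooth.}
\medskip

This follows directly from smoothing theory. It forces $\delta\neq0$ for Lashof's knot.

\medskip
\noindent\textbf{Step 2:} \textit{After a small homotopy of $f$, we can arrange that $\delta(F)=0$.}
\medskip

We insert a thickened copy of Lashof's knot into $U$ at each component on which $\delta(F)$ is nonzero. This gives an open embedding $\Lambda$ with $\delta(\Lambda)=\delta(F)$, and then $\delta(F\circ\Lambda)=\delta(\Lambda)+\delta(F)=0$.

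\subsection*{Organisation}
Section~\ref{sec:smoothing} states the results that we quote. Sections~\ref{sec:step1} and~\ref{sec:step2} carry out the two steps, and Section~\ref{sec:isotopy} records what the proof says about isotopy.

\section{Smoothing theory}\label{sec:smoothing}

From now on all cohomology has $\Z/2$ coefficients. An \emph{open embedding} is a homeomorphism onto an open subset. We call it \emph{smooth} if it is a diffeomorphism onto its image, and \emph{smooth near}~$C$ if its restriction to some open neighbourhood of $C$ is smooth.

\subsection{The Casson--Sullivan invariant}

For a general closed set $C$ the next theorem uses \v{C}ech cohomology. The pairs to which we apply it are triangulable, so singular cohomology serves equally well.

\begin{theorem}[Kirby--Siebenmann]\label{thm:KS}
Let $F\colon X\to X'$ be an open embedding between smooth 5-manifolds, not necessarily compact, that is smooth near a closed set $C\supseteq\partial X$. There is a class $c(F)\in H^3(X,C)$ with the following properties.
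\begin{enumerate}[(i)]
\item\label{it:smooth} If $F$ is smooth, then $c(F)=0$.
\item\label{it:comp} If $G\colon X_0\to X$ is an open embedding that is smooth near a closed set $C_0\supseteq\partial X_0$, and $G(C_0)\subseteq C$, then
\[c(F\circ G)=c(G)+G^*c(F)\in H^3(X_0,C_0).\]
\item\label{it:isotopy} Suppose that $c(F)=0$. Given a metric on $X$ and a continuous function $\eta\colon X\to(0,\infty)$, there is an isotopy of homeomorphisms $h_t\colon X\to X$, fixed on $C$ and moving each point $x$ by less than $\eta(x)$, such that $h_0=\Id$ and $F\circ h_1$ is smooth.
\end{enumerate}
\end{theorem}

Here is how to read this off from \cite{KS77}. A smooth structure on $X$ determines a lift of the stable tangent microbundle from $\BTOP$ to $\BO$. The only nonzero homotopy group of the fibre $\TOP/\OO$ in degrees at most six is $\pi_3\cong\Z/2$ \cite[Essay~V, \S5]{KS77}. Hence for structures $\sigma$ and $\tau$ that agree near $C$, the primary difference $\kappa(\sigma,\tau)\in H^3(X,C)$ of their lifts is the only obstruction to a vertical homotopy rel.\ $C$. Primary differences are natural and additive \cite[\S36]{Ste}. Let $\sigma_0$, $\sigma$ and $\sigma'$ be the structures on $X_0$, $X$ and $X'$, and put $c(F):=\kappa(\sigma,F^*\sigma')$. Then \eqref{it:smooth} is clear, and \eqref{it:comp} is the equation
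\[\kappa(\sigma_0,G^*F^*\sigma')=\kappa(\sigma_0,G^*\sigma)+G^*\kappa(\sigma,F^*\sigma').\]
If $c(F)=0$, then $\sigma$ and $F^*\sigma'$ are concordant rel.\ $C$ by the Classification Theorem \cite[Essay~IV, Theorem~10.1]{KS77}. The Concordance Implies Isotopy Theorem \cite[Essay~I, Theorem~4.1]{KS77}, whose statement includes the control by $\eta$, then gives \eqref{it:isotopy}.

Taking one of the two maps in \eqref{it:comp} to be smooth shows that $c$ is \emph{natural}. That is, it commutes with shrinking $C$ and with pulling back along smooth open embeddings, and it is unchanged by postcomposition with smooth open embeddings.

\subsection{Tubular neighbourhoods}

\begin{definition}
A \emph{tube} is an open embedding $F$ of $U$ in a smooth 5-manifold, smooth near $\partial U$, where $U$ is an open neighbourhood of the zero section $Y$ in a smooth rank two vector bundle over $Y$. Its \emph{core} is $F|_Y$. Restricting $c(F)\in H^3(U,\partial U)$ to the zero section defines
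\[\delta(F):=c(F)|_Y\in H^3(Y,\partial Y)=\bigoplus_{i=1}^mH^3(Y_i,\partial Y_i)\cong(\Z/2)^m.\]
We write $\delta_i(F)\in\Z/2$ for the $i$th coordinate.
\end{definition}

By naturality, shrinking $U$ does not change $\delta(F)$. We will not need to know whether $\delta(F)$ is determined by the core.

\begin{theorem}[Kirby--Siebenmann]\label{thm:normal}
Every embedding $f$ as in Theorem~\ref{thm:main} is the core of a tube.
\end{theorem}

This is the codimension two normal bundle theorem \cite{KS75}, which extends a smooth normal bundle given near $\partial Y$ to a normal microbundle over all of $Y$. The microbundle comes from a vector bundle, extending the one given near $\partial Y$, by Kister's theorem \cite{Kis} and Kneser's equivalence $\OO(2)\simeq\TOP(2)$ \cite{Kne}.

\subsection{Lashof's knot}

\begin{theorem}[Lashof \cite{Las}]\label{thm:Lashof}
There is a locally flat embedding $\ell\colon S^3\to S^5$ such that $\psi\circ\ell$ is not a smooth embedding for any homeomorphism $\psi$ of $S^5$.
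\end{theorem}

This is equivalent to saying that $\ell$ is not ambiently isotopic to a smooth embedding, because every homeomorphism of $S^5$ is isotopic to the identity or to a reflection \cite{Kir}. We use nothing else about $\ell$.

\section{Smoothing a tube with vanishing obstruction}\label{sec:step1}

The following proposition is Step 1.

\begin{proposition}\label{prop:step1}
Let $F\colon U\to N$ be a tube with $\delta(F)=0$, and let $\eps>0$. There is an ambient isotopy $\Phi_t$ of $N$, fixed on $\partial N$ and moving points by less than $\eps$, such that $\Phi_1\circ F|_Y$ is a smooth embedding.
\end{proposition}

\begin{proof}
Shrink $U$ to an open disc bundle. The inclusion $(Y,\partial Y)\to(U,\partial U)$ is then a homotopy equivalence, so $c(F)=0$. Apply Theorem~\ref{thm:KS}\,\eqref{it:isotopy}, with the metric on $U$ pulled back from $N$ and with
\[\eta(x):=\min\big\{\eps,\ \tfrac12\,d\big(F(x),N\sm F(U)\big)\big\},\]
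to obtain an isotopy $h_t$ of $U$. Let $\Phi_t$ be $F\circ h_t\circ F^{-1}$ on $F(U)$ and the identity elsewhere. By the choice of $\eta$ this is a continuous family of bijections of the compact space $N$, and hence is an ambient isotopy. Finally $\Phi_1\circ F=F\circ h_1$ is a smooth open embedding, so its restriction to $Y$ is a smooth embedding.
\end{proof}

\section{Cancelling the obstruction}\label{sec:step2}

The following proposition is Step 2.

\begin{proposition}\label{prop:step2}
Let $F\colon U\to N$ be a tube, and let $\eps>0$. There is a tube $F'\colon U'\to N$ with $\delta(F')=0$, and an $\eps$-homotopy rel.\ $\partial Y$ from $F|_Y$ to $F'|_Y$.
\end{proposition}

We first put Lashof's knot in a form that can be inserted into a chart. Write $\R^3$ for $\R^3\times\{0\}\subseteq\R^5$, and let $B\subseteq\R^5$ be the open unit ball.

\begin{lemma}\label{lem:model}
There is an open set $V\subseteq\R^5$ containing $\R^3\cup(\R^5\sm B)$, and an open embedding $\lambda\colon V\to\R^5$ equal to the identity near $\R^5\sm B$, such that $c(\lambda)\in H^3(V,V\sm B)$ restricts to the nonzero element of $H^3(\R^3,\R^3\sm B)\cong\Z/2$.
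\end{lemma}

\begin{proof}
Regard $S^3=\R^3\cup\{\infty\}$ as a subset of $S^5=\R^5\cup\{\infty\}$. By Theorem~\ref{thm:normal} there is a tube $L\colon W\to S^5$ with core Lashof's knot $\ell$. Rank two vector bundles over $S^3$ are trivial, as $\pi_2(\OO(2))=0$. So we may identify $W$ smoothly with an open neighbourhood of $S^3$ in $S^5$.

Choose a closed round ball $D\subseteq W$ centred at $\infty$. The sphere $L(\partial D)$ is bicollared, so the closure of $S^5\sm L(D)$ is a ball by the generalised Schoenflies theorem \cite{Bro}. By coning, $L|_D$ extends to a homeomorphism $\psi$ of $S^5$. Replace $L$ by $\psi^{-1}\circ L$, which is the identity on $D$. After conjugating by a dilation of $\R^5$, we may assume that $L$ is the identity near $S^5\sm B$.

By Theorem~\ref{thm:Lashof}, it remains true that no homeomorphism of $S^5$ makes the core of $L$ smooth. Hence $\delta(L)\neq0$ by Proposition~\ref{prop:step1}. By naturality, $\delta(L)$ is the image of $c(L)\in H^3(W,W\sm B)$ under
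\[H^3(W,W\sm B)\to H^3(S^3,S^3\sm B)\to H^3(S^3),\]
so the image of $c(L)$ in the middle group is nonzero. Excision identifies that group with $H^3(\R^3,\R^3\sm B)$. Take $V:=W\sm\{\infty\}$ and $\lambda:=L|_V$. This maps into $\R^5$ because $L$ is injective and fixes $\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step2}]
Let $\I:=\{i\mid\delta_i(F)=1\}$. For each $i\in\I$, choose a smooth open embedding $\varphi_i\colon\R^5\to\Int U$ with $\varphi_i^{-1}(Y)=\R^3$ and $\varphi_i(\R^3)\subseteq Y_i$. Take the images to be pairwise disjoint, and so small that each $F(\varphi_i(\R^5))$ has diameter less than $\eps$. Since $\R^5\sm V$ is compact and misses $\R^3$, the set
\[U':=U\sm\bigcup_{i\in\I}\varphi_i(\R^5\sm V)\]
is an open neighbourhood of $Y$. Define $\Lambda\colon U'\to U$ to be $\varphi_i\circ\lambda\circ\varphi_i^{-1}$ on each $\varphi_i(V)$, and the identity elsewhere. This is an open embedding, equal to the identity near the complement of $A:=\bigcup_{i\in\I}\varphi_i(B)$. Thus $\Lambda$ and $F':=F\circ\Lambda$ are tubes.

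We claim that $\delta(\Lambda)=\delta(F)$. By naturality, $\delta(\Lambda)$ is the image of $c(\Lambda)\in H^3(U',U'\sm A)$ under
\[H^3(U',U'\sm A)\to H^3(Y,Y\sm A)\to H^3(Y,\partial Y).\]
By excision, the $\varphi_i$ identify the middle group with $\bigoplus_{i\in\I}H^3(\R^3,\R^3\sm B)$. Since $\Lambda\circ\varphi_i=\varphi_i\circ\lambda$ on $V$, naturality gives $\varphi_i^*c(\Lambda)=c(\lambda)$. So by Lemma~\ref{lem:model} the image of $c(\Lambda)$ is nonzero in every summand. The second map takes the $i$th summand isomorphically to $H^3(Y_i,\partial Y_i)$. Therefore $\delta_i(\Lambda)=1$ exactly when $i\in\I$, as claimed.

Next define $\Lambda_t\colon Y\to U$ by
\[\Lambda_t(\varphi_i(x)):=\varphi_i\big((1-t)x+t\lambda(x)\big)\qquad\text{for }x\in\R^3\text{ and }i\in\I,\]
and by $\Lambda_t(y):=y$ at all other points. This is a homotopy from the inclusion to $\Lambda|_Y$, and it is fixed outside $A$, in particular on $\partial Y$. Hence $(\Lambda^*c(F))|_Y=c(F)|_Y=\delta(F)$. Restricting the composition formula of Theorem~\ref{thm:KS}\,\eqref{it:comp} to $Y$ now gives
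\[\delta(F')=\delta(\Lambda)+\delta(F)=0.\]
Finally, $F\circ\Lambda_t$ is a homotopy rel.\ $\partial Y$ from $F|_Y$ to $F'|_Y$. Each of its nonconstant tracks lies in one of the sets $F(\varphi_i(\R^5))$, so it is an $\eps$-homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:normal}, $f$ is the core of a tube. Proposition~\ref{prop:step2} gives an $\eps/2$-homotopy from $f$ to the core $g$ of a tube with $\delta=0$. Proposition~\ref{prop:step1} gives an $\eps/2$-homotopy $\Phi_t\circ g$ from $g$ to a smooth embedding. Both are rel.\ $\partial Y$, and their concatenation is the required $\eps$-homotopy.
\end{proof}

\section{Smoothing up to isotopy}\label{sec:isotopy}

The proof shows exactly where the homotopy fails to be an isotopy. The following may be compared with \cite[Scholium~5.1]{DP}, where the criterion for isotopy involves two successive obstructions.

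\begin{scholium}
Let $f$ be as in Theorem~\ref{thm:main}, and let $F$ be a tube with core $f$.
\begin{enumerate}[(i)]
\item If $\delta(F)=0$, then an arbitrarily small ambient isotopy rel.\ $\partial N$ makes $f$ smooth.
\item In general, the same is true after one small copy of Lashof's knot has been tied into each component $f(Y_i)$ with $\delta_i(F)=1$.
\end{enumerate}
\end{scholium}

\begin{proof}
The first item is Proposition~\ref{prop:step1}. For the second, the core of $F'$ in Proposition~\ref{prop:step2} differs from $f$ only in the balls $F(\varphi_i(\overline B))$ for $i\in\I$. In each of these, the unknotted disc pair has been replaced by $(\overline B,\lambda(\R^3\cap\overline B))$. By the proof of Lemma~\ref{lem:model}, this is Lashof's knot with an unknotted disc pair removed. Now apply the first item to $F'$.
\end{proof}

\end{document}
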